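# The time needed for quantum control through a fixed interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed Hamiltonian couples a quantum system to a controller, and only the controller and its ancillas can be manipulated. Janzing, Armknecht, Zeier and Beth showed that in this model an observable can be measured if and only if the group it generates can be implemented. We determine how long such control takes, for every finite-dimensional Hamiltonian and with an arbitrary free evolution of the system. Four quantities agree up to absolute constants: the time for all yes/no non-demolition measurements with constant error, the time for all unitaries with constant error, the time for all operations with *zero* error, and the value of one semidefinite program.

The non-demolition property is essential, since destructive read-out can be exponentially faster than control. We also give time bounds for expanding interactions and for spin chains accessed at one end.

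## 1. Introduction

A quantum system that cannot be addressed directly may still be steered through a second system to which it is permanently coupled. The typical tasks are:

1. the implementation of a unitary $u$;
2. the quantum non-demolition (QND) measurement $|\psi\rangle\mapsto\sum_j|j\rangle\otimes P_j|\psi\rangle$ of an observable with spectral projections $P_j$;
3. the transfer of a state out of the system or into it.

Janzing, Armknecht, Zeier and Beth [1] proved that the first two tasks obey the same criterion. For an interaction $\sum_jA_j\otimes B_j$, an observable $A$ can be measured if and only if $(e^{iAs})_s$ can be implemented, and this is the case if and only if $A$ lies in the algebra generated by the $B_j$. Their theorem assumes that the system has no free evolution. Their procedures are approximate, and the running time diverges as the error tends to zero. For spin chains, where the free evolution matters, they wait for recurrences.

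Which operations are possible is by now well understood [2,3], and general theory gives a finite time for exact control on a compact semisimple group [4]. Much less is known about the size of that time.

- Burgarth and Giovannetti [5] transfer states to and from a memory, with an error that decays at a relaxation rate.
- Approximate symmetries give lower bounds on control times [6,7], without matching procedures.
- For a fixed number of steps, the best procedure is the solution of a semidefinite program [8,9]. The program grows with the number of steps.
- Closest to our work, Yolcu [10], building on work with Belovs [11], extended the adversary bound of query complexity to control. A state conversion of adversary value $a$ needs at least $a$ steps, and it can be done with error $\varepsilon$ in $\lceil a/\varepsilon^2\rceil$ steps. This requires an idle setting of the controller that freezes the system. Continuous time is left open there.

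We allow a free evolution that can be neither frozen nor reversed. Let $T_*$ be the time needed to perform all accessible operations exactly. Let $T_U$ and $T_M$ be the times needed for all accessible unitaries and all accessible yes/no QND measurements, each with a fixed constant error. Our main result is

$$
\tau\le T_*\le24\,\tau,\qquad T_U\le T_*\le6\,T_U,\qquad T_M\le T_*\le24\,T_M, \tag{1}
$$

where $\tau$ is the value of a semidefinite program of size polynomial in the dimensions. The constants do not depend on the Hamiltonian or on any dimension. Thus the correspondence of [1] extends to durations, and perfect accuracy costs only a constant factor. A different relation between measuring and implementing, in terms of circuit size, is due to Atia and Aharonov [12].

As in [1], operations on the controller and its ancillas take no time. We do not bound their number or complexity. The quantities in (1) refer to the slowest task of each family, and an individual task may be faster.

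## 2. The interface cone

Let the controller $\mathcal H_c$ and the system $\mathcal H_s$ have dimensions $d_c\ge2$ and $d$. Every Hamiltonian can be written as

$$
H=1\otimes H_0+\sum_jA_j\otimes B_j
$$

with self-adjoint operators satisfying $\operatorname{tr}A_j=0$ and $\operatorname{tr}A_jA_k=d_c\delta_{jk}$. In the frame rotating with $H_0$, the dynamics is generated by

$$
\tilde H(t)=\sum_jA_j\otimes B_j(t),\qquad B_j(t)=e^{iH_0t}B_je^{-iH_0t}.
$$

Let $\mathcal B$ be the unital $*$-algebra generated by all $B_j(t)$.

A *procedure* consists of a grid $g=(t_0<\dots<t_n)$, a finite-dimensional ancilla $\mathcal H_a$, and unitary pulses $w_0,\dots,w_n$ on $\mathcal M=\mathcal H_a\otimes\mathcal H_c$. It implements $w_nU_nw_{n-1}\cdots U_1w_0$, where $U_k$ is the propagator of $\tilde H$ from $t_{k-1}$ to $t_k$.

A *column* is an element $V=\sum_k|k\rangle\otimes V_k$ of $\mathcal M\otimes\mathcal B$. We regard it as an operator $\mathcal H_s\to\mathcal M\otimes\mathcal H_s$ and use its operator norm. The ancilla may always be enlarged, and $V\oplus W$ denotes two columns placed in orthogonal subspaces of $\mathcal M$.

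Procedures map isometric columns to isometric columns. Hence nothing else can be obtained from the initial column $|0\rangle\otimes1$. A unitary corresponds to the column $|0\rangle\otimes u$, and a QND measurement to $\sum_j|j\rangle\otimes P_j$. We impose no condition at intermediate times.

**Definition 1.** The *control time* $T_*$ is the infimum of all $T$ such that every isometric column can be mapped exactly to every other one by a procedure on $[0,T]$.

If $\mathcal B$ is the full matrix algebra, it contains $e^{-iH_0T}$. In that case $T_*$ has the same value in the laboratory frame.

We make $\mathcal B$ a Hilbert space with the inner product $\operatorname{tr}a^\dagger b$, and put

$$
[b]=|b\rangle\langle b|,\qquad [V]=\sum_k[V_k].
$$

Thus $[V]$ is the Choi matrix of the map $x\mapsto\sum_kV_kxV_k^\dagger$. Every positive operator on $\mathcal B$ has this form. Its *weight* $\operatorname{wt}[V]=V^\dagger V\in\mathcal B$ depends linearly on $[V]$ and has the same trace. A *channel* is a positive operator of weight $1$. Composition is the bilinear extension of $[a]\circ[b]=[ab]$.

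For an operator $\sigma$ on $\mathcal H_c\otimes\mathcal B$ we put $\operatorname{wt}\sigma=\operatorname{wt}\operatorname{tr}_c\sigma$. We define $\sigma\circ[b]$ by conjugating $\sigma$ with right multiplication by $b$. If $\operatorname{wt}\sigma\le\lambda$ and $\xi$ is a channel, then $\operatorname{wt}(\sigma\circ\xi)\le\lambda$. The operators $\tilde H(t)$ and $U_k$ act by left multiplication, so they commute with right multiplications.

Two channels play a special role:

$$
\iota=[1],\qquad \Omega=\int[u]\,du,
$$

where $du$ is the Haar measure on the unitary group of $\mathcal B$. We need three facts about them.

- $\Omega$ is positive definite, because the unitaries span $\mathcal B$. Moreover $\Omega\circ\xi=\Omega$ for every channel $\xi$. Indeed, in the Heisenberg picture $\Omega$ maps into the commutant of $\mathcal B$, which $\xi$ fixes pointwise.

- $\Omega$ is an average of finitely many $[R]$, where each $R\in\mathcal B$ is a *reflection*, that is, a self-adjoint unitary. In a simple summand $M_n$ of $\mathcal B$, the $n^2$ operators $|x\rangle\mapsto e^{i\pi b(2x-a)/n}|a-x \bmod n\rangle$ with $0\le a,b<n$ are reflections and form an orthogonal basis. Choose $a$, $b$ and a sign uniformly and independently in each summand. The resulting $R$ has the same second moments as a Haar unitary.

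- The map $D=[H_0,\,\cdot\,]$ is self-adjoint on $\mathcal B$ and generates automorphisms of $\mathcal B$. Hence $\alpha_t=e^{iDt}(\cdot)e^{-iDt}$ permutes the channels and fixes $\iota$ and $\Omega$. Also $\tilde H(t)=\alpha_t\tilde H(0)$.

Write $\rho\to_g\rho'$ if there are positive operators $\sigma_1,\dots,\sigma_n$ on $\mathcal H_c\otimes\mathcal B$ with

$$
\operatorname{tr}_c\sigma_1=\rho,\qquad 
\operatorname{tr}_c(U_k\sigma_kU_k^\dagger)=\operatorname{tr}_c\sigma_{k+1}\ \ (k<n),\qquad
\operatorname{tr}_c(U_n\sigma_nU_n^\dagger)=\rho'.
$$

For a one-point grid the relation is equality. The next lemma adapts the description of algorithms by reduced states in [8,10].

**Lemma 1.** A procedure with grid $g$ mapping $V$ to $W$ exists if and only if $[V]\to_g[W]$. The pairs with $\rho\to_g\rho'$ form a closed convex cone.

*Proof.* Given a procedure, let $\sigma_k$ be the reduced operator on $\mathcal H_c\otimes\mathcal B$ of the column just after the pulse $w_{k-1}$. Conversely, purify each $\sigma_k$ with the ancilla. Vectors with the same reduced operator on $\mathcal B$ differ by a unitary on $\mathcal M$, and these unitaries are the required pulses. The constraints are linear and force $\operatorname{tr}\sigma_k=\operatorname{tr}\rho$, which gives the last claim. $\Box$

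The relation preserves weights. It remains valid when $g$ is refined, or when both sides are composed on the right with a channel. Shifting $g$ by $t$ amounts to applying $\alpha_t$ to both sides. Every positive operator has a successor and a predecessor, as one sees by applying $U_n\cdots U_1$ or its adjoint to a column.

**Definition 2.** Let $I$ be an interval and let $\xi,\xi'$ be channels. The *defect* $\delta_I(\xi,\xi')$ is the infimum of all $\eta>0$ for which there are a grid $g$ spanning $I$ and a pair $\rho\to_g\rho'$ with

$$
\rho\ge\xi,\qquad\rho'\ge\xi',\qquad\operatorname{wt}\rho\le1+\eta .
$$

For a one-point interval we write $\delta_0$.

One can add $[(1+\eta-\operatorname{wt}\rho)^{1/2}]$ to $\rho$, and a successor of it to $\rho'$. The condition is therefore equivalent to

$$
\xi+\eta\gamma\to_g\xi'+\eta\gamma'\quad\text{for some channels }\gamma,\gamma'. \tag{2}
$$

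**Lemma 2.**

(a) The defect is jointly convex. It does not increase when both arguments are composed on the right with a channel. For consecutive intervals,
$$\delta_{I\cup J}(\xi,\xi'')\le\delta_I(\xi,\xi')+\delta_J(\xi',\xi'').$$

(b) $\delta_0$ is symmetric, and $\xi\ge(1-\eta)\xi'$ implies $\delta_0(\xi,\xi')\le\eta$. For isometric columns, $\delta_0([V],[W])\le\|V-W\|$.

(c) Let $\sigma(t)\ge0$ be smooth on $I=[a,b]$ and satisfy
$$
\tfrac{d}{dt}\operatorname{tr}_c\sigma=-i\operatorname{tr}_c[\tilde H(t),\sigma]. \tag{3}
$$
If $\operatorname{tr}_c\sigma(a)\ge\xi$, $\operatorname{tr}_c\sigma(b)\ge\xi'$ and $\operatorname{wt}\sigma(a)\le1+\eta$, then $\delta_I(\xi,\xi')\le\eta$. In particular $\delta_I(\xi,\xi)=0$.

*Proof.* (a) The first two claims follow from the properties of the cone, after passing to a common grid. For the third, take a relation (2) on each interval. Continue the extra term of the first through $J$ by a successor. Continue the extra term of the second backwards through $I$ by a predecessor. The two relations can then be concatenated.

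(b) Symmetry is clear. If $\xi\ge(1-\eta)\xi'$, take $\rho=\xi+\eta\xi'$. For the last claim let $\varepsilon=\|V-W\|>0$ and
$$
G_\pm=\tfrac12\Big(\sqrt{\varepsilon/2}\,(V+W)\pm\sqrt{2/\varepsilon}\,(V-W)\Big).
$$
Then $[V]+[G_-]=[W]+[G_+]$. The mixed terms in $G_\pm^\dagger G_\pm$ cancel because $V^\dagger V=W^\dagger W$. Hence $G_\pm^\dagger G_\pm\le\varepsilon$.

(c) Since the $A_j$ are traceless, every constant $1\otimes\rho/d_c$ solves (3). Add $\kappa\,1\otimes\Omega/d_c$ with $\kappa>0$ to $\sigma(t)$, which makes it uniformly positive definite. On a uniform grid of step $h$, put $E_0=0$ and
$$
\sigma_k=\sigma(t_{k-1})+1\otimes E_{k-1}/d_c,\qquad 
E_k=\operatorname{tr}_c(U_k\sigma_kU_k^\dagger)-\operatorname{tr}_c\sigma(t_k).
$$
By (3), $\|E_k\|_1\le\|E_{k-1}\|_1+O(h^2)$, so all $E_k$ are $O(h)$. For small $h$, every $\sigma_k$ is positive and $\kappa\Omega+E_n\ge0$. This gives $\delta_I(\xi,\xi')\le\eta+\kappa$, and $\kappa$ is arbitrary. The constant solution $1\otimes\xi/d_c$ gives the last claim. $\Box$

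## 3. The removal of errors

The usual way to make a quantum procedure exact is amplitude amplification [13]. It runs the procedure backwards, which the free evolution prevents. The following theorem uses forward evolution only.

**Theorem 1.** If $\delta_{[0,T]}(\xi,\xi')<1/4$ for all channels $\xi,\xi'$, then $T_*\le3T$.

*Proof.* **Step 1: a common grid.** For a given pair of channels, take $\rho\to_g\rho'$ as in Definition 2 with $\eta<1/4$. Let $\Omega_-\to_g\Omega$ and $\Omega\to_g\Omega_+$. Add the relation
$$
\kappa(\Omega+\Omega_-)\to_g\kappa(\Omega_++\Omega),
$$
where $\kappa>0$ and $\eta+2\kappa\le1/4$. Since $\Omega$ is positive definite, the sum works for a whole neighbourhood of the given pair.

By compactness and common refinement, there is a single grid $g$ on $[0,T]$ such that all channels $\xi,\xi'$ admit channels $\gamma,\gamma'$ with
$$
\xi+\tfrac14\gamma\to_g\xi'+\tfrac14\gamma'. \tag{4}
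$$
The same statement holds for the shifted grids $g+T$ and $g+2T$.

Now fix isometric columns $V,V'$ and define
$$
F=\{\rho:[V]\to_g\rho\},\qquad F'=\{\rho:\rho\to_{g+2T}[V']\}.
$$
These are nonempty compact convex sets of channels. It suffices to connect a point of $F$ to a point of $F'$ on the grid $g+T$.

**Step 2: for every channel $\gamma$, each of $F$ and $F'$ contains an element $\ge\gamma/4$.** Let $m=\dim\mathcal B$ and
$$
\mathcal K=\{Z\in\mathbb C^m\otimes\mathcal B:\ [Z]\le\rho\text{ for some }\rho\in F\}.
$$
This set is compact. It is convex because $[pZ+(1-p)Z']\le p[Z]+(1-p)[Z']$ for $0\le p\le1$.

Let $Z\in\mathbb C^m\otimes\mathcal B$ with $\|Z\|\le1$. The column $W=Z\oplus(1-Z^\dagger Z)^{1/2}$ is isometric. By (4) and Lemma 1, there are isometric columns $G,G'$ and a procedure $u$ on $g$ with
$$
u\,(V\oplus\tfrac12G)=W\oplus\tfrac12G'.
$$
Let $Q:\mathcal M\to\mathbb C^m$ select the components occupied by $Z$. Then $Z_0=Qu(V\oplus0)$ belongs to $\mathcal K$, and $\|Z-Z_0\|\le1/2$.

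Repeat this with $2(Z-Z_0)$ in place of $Z$, and so on, as in the proof of the open mapping theorem. We obtain $Z=\sum_{k\ge0}2^{-k}Z_k$ with all $Z_k\in\mathcal K$. Hence $Z/2\in\mathcal K$. Choosing $[Z]=\gamma$ proves the claim for $F$.

For $F'$, take a procedure on $g+2T$ with $u(W\oplus\frac12G)=V'\oplus\frac12G'$. It maps the column $u^\dagger(V'\oplus0)$ to $V'\oplus0$, so $[u^\dagger(V'\oplus0)]\in F'$. The same argument now applies with $Z_0=Qu^\dagger(V'\oplus0)$. The operator $u^\dagger$ is never executed.

**Step 3: a geometric series.** Choose $\xi_0\in F$ and $\xi_0'\in F'$. Given channels $\xi_k,\xi_k'$, use (4) to find channels $\gamma_k,\gamma_k'$ with
$$
\xi_k+\tfrac14\gamma_k\to_{g+T}\xi_k'+\tfrac14\gamma_k'. \tag{5}
$$
By Step 2 there are channels $\xi_{k+1},\xi_{k+1}'$ with
$$
\tfrac14\gamma_k+\tfrac34\xi_{k+1}\in F,\qquad \tfrac14\gamma_k'+\tfrac34\xi_{k+1}'\in F'.
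$$
The cone is closed, so we may sum the relations (5) with coefficients $\frac15(3/4)^k$. The left side of the sum is
$$
\tfrac15\xi_0+\tfrac15\sum_{k\ge0}(3/4)^k\big(\tfrac14\gamma_k+\tfrac34\xi_{k+1}\big).
$$
This is a convex combination of points of $F$, so it lies in $F$. In the same way the right side lies in $F'$. Thus $[V]\to[V']$ on the concatenation of the three grids, and Lemma 1 supplies the procedure. $\Box$

All the corrections in Step 3 run in superposition during the same interval, which is why their durations do not add up. The resulting procedure has finitely many pulses. Apart from holding $V$ and $V'$, its ancilla only has to purify the $\sigma_k$, and dimension $d_cd^2$ suffices for that.

**Corollary 1.** If $\delta_{[0,S]}(\iota,\Omega)<1/8$ and $\delta_{[0,S]}(\Omega,\iota)<1/8$, then $T_*\le6S$.

*Proof.* Both hypotheses are invariant under time shifts. Composition on the right gives $\delta_{[0,S]}(\xi,\Omega)<1/8$ and $\delta_{[S,2S]}(\Omega,\xi')<1/8$ for all channels $\xi,\xi'$. Apply Lemma 2(a), and then Theorem 1 with $T=2S$. $\Box$

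## 4. The optimal control time

On $\mathcal H_c\otimes\mathcal B$ put
$$
K=\tilde H(0)+1\otimes D,\qquad \mathcal L(\sigma)=-i\operatorname{tr}_c[K,\sigma].
$$

**Definition 3.** Let $\tau$ be the least $\lambda$ for which there are $\sigma_+,\sigma_-\ge0$ with
$$
\mathcal L(\sigma_\pm)=\pm(\Omega-\iota),\qquad\operatorname{wt}\sigma_\pm\le\lambda .
$$

This is a semidefinite program with matrices of size at most $d_cd^2$. It involves no time grid.

The upper bound below uses the catalytic straight-line path of [10,11]. The additional idea is to pass through $\Omega$. Both $\iota$ and $\Omega$ are fixed by $\alpha_t$, so the catalyst can rotate with the free evolution, and no idle setting is needed.

**Theorem 2.** For every $H$, the value $\tau$ is finite and $\tau\le T_*\le24\tau$.

*Proof.* **Finiteness.** On self-adjoint operators, the range of $\mathcal L$ is the orthogonal complement of $\{Y:[K,1\otimes Y]=0\}$. Such a $Y$ commutes with $D$ and with left multiplication by each $B_j$. It therefore commutes with left multiplication by each $B_j(t)$, and hence by all of $\mathcal B$. For unitary $u$ this gives $\langle u|Y|u\rangle=\langle1|Y|1\rangle$, so $\operatorname{tr}Y(\Omega-\iota)=0$.

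Thus $\mathcal L(\sigma)=\Omega-\iota$ has a self-adjoint solution. Since $\mathcal L(1)=0$, the operators $\sigma_\pm=\|\sigma\|1\pm\sigma$ are feasible.

**Lower bound.** Take a procedure on $[0,T]$ leading from $\iota$ to $\Omega$, and let $\sigma(t)$ be its reduced operator on $\mathcal H_c\otimes\mathcal B$. Equation (3) holds between pulses, and $\operatorname{tr}_c\sigma(t)$ is continuous across them. Between pulses we therefore have
$$
\tfrac{d}{dt}\operatorname{tr}_c\alpha_{-t}\sigma(t)=\mathcal L(\alpha_{-t}\sigma(t)).
$$
The positive operator $\sigma_+=\int_0^T\alpha_{-t}\sigma(t)\,dt$ has weight $T$ and satisfies $\mathcal L(\sigma_+)=\Omega-\iota$. A procedure from $\Omega$ to $\iota$ gives $\sigma_-$ in the same way.

**Upper bound.** Let $\sigma_\pm$ be optimal. Applying $\alpha_t$ to the constraints gives
$$
-i\operatorname{tr}_c[\tilde H(t),\alpha_t\sigma_\pm]=\pm(\Omega-\iota)+\tfrac{d}{dt}\operatorname{tr}_c\alpha_t\sigma_\pm. \tag{6}
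$$
For channels $\xi,\xi'$ and $0\le t\le T$, set
$$
\sigma(t)=\frac1{d_c}\otimes\Big(\big(1-\tfrac tT\big)\xi+\tfrac tT\xi'\Big)+\frac1T\Big((\alpha_t\sigma_+)\circ\xi+(\alpha_t\sigma_-)\circ\xi'\Big).
$$
We have $(\Omega-\iota)\circ\xi-(\Omega-\iota)\circ\xi'=\xi'-\xi$. Together with (6), this shows that $\sigma(t)$ solves (3). Lemma 2(c) gives $\delta_{[0,T]}(\xi,\xi')\le2\tau/T$. Theorem 1 therefore applies for every $T>8\tau$. $\Box$

In particular, for any $H_0$, the QND measurement of $A$ and the implementation of $(e^{iAs})_s$ are each possible precisely when $A\in\mathcal B$. They can then be performed without error, in a time that is bounded uniformly in $A$ and $s$.

Two further consequences are used below.

**Joint unitaries.** Let $V_\Omega\in\mathbb C^m\otimes\mathcal B$ satisfy $[V_\Omega]=\Omega$, with $m=\dim\mathcal B$. Its entries form a basis of $\mathcal B$. Hence $V_\Omega b=(\pi(b)\otimes1)V_\Omega$ defines a representation $\pi$ of $\mathcal B$. It maps unitaries to unitaries because $\Omega\circ[u]=\Omega$.

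Now let $\sum_ix_i\otimes b_i$, with $b_i\in\mathcal B$, be a unitary on an extra register and the system. It is implemented exactly by mapping $|0\rangle\otimes1$ to $V_\Omega$, applying the pulse $\sum_ix_i\otimes\pi(b_i)$, and mapping $V_\Omega$ back to $|0\rangle\otimes1$. This is an exact finite-time version of the download and upload scheme of [5].

**An estimate for $\tau$.** Suppose that $|\operatorname{tr}Y(\Omega-\iota)|\le c\,\|[K,1\otimes Y]\|$ for all self-adjoint $Y$. By the Hahn–Banach theorem, the solution $\sigma$ in the finiteness proof can be chosen with $\|\sigma\|_1\le c$. Bounding the weights by the traces gives
$$
\tau\le2d_cd^2c. \tag{7}
$$

## 5. The durations of measurements and implementations

A column $W$ is *performed with error $\varepsilon$ within time $T$* if some procedure $u$ on an interval $[0,T']$ with $T'\le T$ satisfies $\|u(|0\rangle\otimes1)-W\|\le\varepsilon$.

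**Definition 4.** $T_U$ is the infimum of the times within which every unitary in $\mathcal B$ can be performed with error $1/10$. $T_M$ is the corresponding infimum, with error $1/40$, for the measurements $|0\rangle\otimes P+|1\rangle\otimes(1-P)$ of all projections $P\in\mathcal B$.

**Theorem 3.** For every $H$ we have $T_U\le T_*\le6T_U$ and $T_M\le T_*\le24T_M$.

*Proof.* The lower bounds on $T_*$ hold by definition. For the upper bounds we use the implication
$$
\delta_{[0,S]}(\iota,[R])<\tfrac18\text{ for all reflections }R\in\mathcal B\quad\Longrightarrow\quad T_*\le6S. \tag{8}
$$
To prove it, compose on the right with $[R]$, which gives $\delta_{[0,S]}([R],\iota)<1/8$. Since $\Omega$ is a finite average of such $[R]$, convexity gives both hypotheses of Corollary 1.

If $T>T_U$, Lemma 2 yields $\delta_{[0,T]}(\iota,[R])\le1/10$ for every reflection. Hence $T_*\le6T$.

Now let $T>T_M$. For $R=2P-1$ we have $[P]+[1-P]=\frac12(\iota+[R])$. By Lemma 2,
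$$
\delta_I\big(\iota,\tfrac12(\iota+[R])\big)\le\tfrac1{40}
$$
for $I=[0,T]$ and all reflections $R$. Time shifts permute the reflections, so this holds on every interval $I$ of length $T$.

Put $\mu_k=2^{-k}\iota+(1-2^{-k})[R]$. Convexity and $\delta_I([R],[R])=0$ give $\delta_I(\mu_k,\mu_{k+1})\le2^{-k}/40$. Also $\delta_0(\mu_4,[R])\le1/16$. Therefore
$$
\delta_{[0,4T]}(\iota,[R])\le\tfrac1{20}+\tfrac1{16}<\tfrac18 ,
$$
and (8) gives $T_*\le24T$. $\Box$

When $H_0=0$, as in [1], even destructive measurements suffice. Suppose that for each $P$ a procedure $u$ of duration at most $T$, followed by a pointer projection $Q$, gives the right answer on eigenstates of $P$ with error probability at most $1/400$. Put $V=u(|0\rangle\otimes1)$. Then
$$
\|QV-VP\|=\|QV(1-P)-(1-Q)VP\|\le\tfrac1{20},
$$
because the two terms have orthogonal supports and orthogonal ranges. So $u^\dagger(2Q-1)u$ performs $2P-1$ with error $1/10$. The conjugates of $H$ by the $d_c^2$ Weyl operators of the controller sum to zero. As in [1, Lemma 1], this lets us approximate $u^\dagger$ arbitrarily well in time $(d_c^2-1)T$. By (8), $T_*\le6d_c^2T$.

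With a free evolution, this conclusion fails by an exponential margin.

**Theorem 4.** For every $d\ge2$ and $0<\varepsilon<1$ there is a Hamiltonian on $\mathbb C^2\otimes\mathbb C^d$ with $\mathcal B=M_d$ and the following two properties.

1. An unknown state of the system can be moved into the ancilla with error $\varepsilon$ in time at most $65\,\varepsilon^{-2}(1+\ln d)$. Hence every observable can be measured destructively in that time.
2. $T_*\ge d-1$. Hence $T_U\ge(d-1)/6$ and $T_M\ge(d-1)/24$.

*Proof.* We work in the laboratory frame. Let $X=\operatorname{diag}(1,\dots,d)$ and
$$
H=1\otimes H_0+\nu\,\sigma_z\otimes X,\qquad (H_0)_{xy}=\frac i{y-x}\ \ (x\ne y),\qquad (H_0)_{xx}=0,
$$
with $\nu$ large. These matrices satisfy the rank-one commutation relation familiar from Calogero–Moser systems,
$$
i[H_0,X]=1-\sum_{x,y}|x\rangle\langle y|\le1.
$$
The algebra $\mathcal B$ contains $X$ and this commutator, so it is $M_d$. Pulses do not change $\langle X\rangle$, and between pulses it grows at rate at most $1$. Moving $|1\rangle$ to $|d\rangle$ therefore takes time at least $d-1$. This proves property 2.

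For property 1, call a finite sequence *ideal* if it alternates evolutions $e^{-iH_0t}$ with instantaneous unitaries $\sum_xw_x\otimes|x\rangle\langle x|$ on an ancilla and the system. By the remark on joint unitaries, each such unitary can be implemented with the interaction $\sigma_z\otimes X$ in some finite time $S$. With $H$ it then takes time $S/\nu$ and has error at most $\|H_0\|S/\nu$. The evolution $e^{-iH_0t}$ is approximated by flipping the controller qubit rapidly. For large $\nu$, a given ideal sequence is thus realized with arbitrarily small extra time and error. It remains to find a fast ideal sequence.

The *flow* of a real symmetric matrix $\sigma$ is the diagonal of $-i[H_0,\sigma]$. Its entry at $x$ is $2\sum_{y\ne x}\sigma_{xy}/(y-x)$. Fix $m\le d$. Put $N=m+1$ and $h_k=\sum_{j\le k}1/j$, and define
$$
s_{xy}=\frac{N}{\max(x,y)\,\max(N-x,N-y)}\qquad(1\le x,y\le m),
$$
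with all other entries zero. This matrix is positive, being $N$ times the entrywise product of two matrices of the form $\min(a_x,a_y)$ with $a_x>0$. Its trace is $2h_m$. Partial fractions give
$$
\sum_{y>x}\frac{s_{xy}}{y-x}=s_{xx}(h_{m-x}+h_x-h_m),\qquad
\sum_{y<x}\frac{s_{xy}}{x-y}=s_{xx}(h_{x-1}+h_{N-x}-h_m).
$$
Since $s_{xx}=\frac1x+\frac1{N-x}$, the difference of the two sums is $x^{-2}-(N-x)^{-2}$.

Let $z=\sum_{x\le m}x^{-2}\ge1$ and $q(x)=1/(zx^2)$. Then $s/(2z)$ has flow $q(x)-q(N-x)$ and trace at most $h_m$.

The matrix $\frac12(|k\rangle+|k+1\rangle)(\langle k|+\langle k+1|)$ has trace $1$, and its flow moves unit mass from $k+1$ to $k$. Positive combinations of these matrices move the point mass at $m$ to $q(N-\cdot)$, and move $q$ to the point mass at $1$. Each of the two moves costs trace $\sum_x(x-1)q(x)\le h_m$. Adding the three contributions, we obtain $\sigma^{(m)}\ge0$ with trace at most $3h_d$ and flow $|1\rangle\langle1|-|m\rangle\langle m|$.

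The path
$$
\sigma(t)=\big(1-\tfrac tT\big)|m\rangle\langle m|+\tfrac tT|1\rangle\langle1|+\sigma^{(m)}/T
$$
satisfies $\frac d{dt}\operatorname{diag}\sigma=\operatorname{diag}(-i[H_0,\sigma])$. Discretize it as in Lemma 2(c), with $\operatorname{diag}$ in place of $\operatorname{tr}_c$ and the identity matrix as the positive padding. Purifications of matrices with equal diagonals differ by a unitary $\sum_xw_x\otimes|x\rangle\langle x|$. We therefore get an ideal sequence $u_m$ of duration $T$ with
$$
u_m(|0\rangle|m\rangle+\varphi)=|0\rangle|1\rangle+\varphi',\qquad\|\varphi\|^2,\ \|\varphi'\|^2\le4h_d/T.
$$
It maps $|0\rangle|m\rangle$ to $|0\rangle|1\rangle$ with error at most $4\sqrt{h_d/T}$. This equals $\varepsilon/2$ for $T=64h_d/\varepsilon^2$.

Finally, copy the value of $X$ into a further register. Run $u_m$, on a common grid, conditioned on the value $m$ of that register. The state $\sum_m\psi_m|m\rangle$ becomes $\big(\sum_m\psi_m|m\rangle\big)|0\rangle|1\rangle$ up to error $\varepsilon/2$, because the error vectors for different $m$ are orthogonal. Since $h_d\le1+\ln d$, a large enough $\nu$ gives property 1. $\Box$

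## 6. The control time of large systems

We first identify interactions for which $T_*$ grows as slowly as possible with $d$.

**Theorem 5.** Whenever $\mathcal B=M_d$,
$$
6\|H\|T_*+2\ge\log_{d_c}(3d/4).
$$
If $\sum_j\|[B_j,Y]\|_2^2\ge\beta^2\|Y\|_2^2$ for some $\beta>0$ and all traceless $Y\in M_d$, then
$$
T_*\le216\,\|H\|^2\beta^{-3}\ln(9d^2).
$$

*Proof.* Expand a procedure of duration $T$ in the laboratory frame as a Dyson series in $H$. The term of order $j$ has norm at most $(T\|H\|)^j/j!$. Its matrix elements with respect to $\mathcal M$ are combinations of words of length $j$ in $H_0$ and the $B$'s, which are at most $d_c^2$ operators. Truncation at order $k=\lceil6T\|H\|\rceil+1$ leaves an error at most $1/2$.

If all unitaries can be implemented in time $T$, each of them is thus within $1/2$ of a fixed subspace of dimension at most $\frac43d_c^{2k}$. Projecting an orthogonal basis of unitaries onto this subspace shows that its dimension is at least $\frac34d^2$. This proves the first claim.

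For the second claim we may assume $d\ge2$. The hypothesis implies $\mathcal B=M_d$ and $\beta\le2\|H\|$. Let $s=\beta/(4\|H\|^2)$, so that $s\beta\le1$. Put $U=e^{-iHs}$ and
$$
\Lambda(Y)=\operatorname{tr}_c\big(U(1\otimes Y)U^\dagger\big)/d_c .
$$
We use normalized Hilbert–Schmidt norms. Then $1\otimes\Lambda(Y)$ is the orthogonal projection of $U(1\otimes Y)U^\dagger$ onto $1\otimes M_d$. The complementary component equals $-is\sum_jA_j\otimes[B_j,Y]$, up to a remainder of norm at most $2s^2\|H\|^2\|Y\|_2=\frac12s\beta\|Y\|_2$. For traceless $Y$ it follows that
$$
\|\Lambda(Y)\|_2^2\le(1-s^2\beta^2/4)\|Y\|_2^2 .
$$

On a grid with $n$ steps of length $s$, define $\Lambda_k$ in the same way from $U_k$. It differs from $\Lambda$ only by unitary conjugations before and after. Taking the controller maximally mixed and uncorrelated at the start of each step gives $\iota\to_g\Lambda_n\cdots\Lambda_1$. Imposing this at the end of each step instead gives $\Lambda_1^*\cdots\Lambda_n^*\to_g\iota$.

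Both products are unital channels that contract traceless operators by a factor $r\le e^{-ns^2\beta^2/8}$. Their Choi matrices therefore differ from $\Omega=1/d$ by at most $dr$ in norm, so they dominate $(1-d^2r)\Omega$. For $n=\lceil8\ln(9d^2)/(s\beta)^2\rceil$ we have $d^2r\le1/9$. Lemma 2 and Corollary 1 give $T_*\le6ns$, and $n\le9\ln(9d^2)/(s\beta)^2$ yields the stated bound. $\Box$

For example, take a three-level controller and any $H_0$ of bounded norm. Let the four $B_j$ be the real and imaginary parts of two independent Haar unitaries $u_1,u_2$. Hastings [14] showed that the second largest eigenvalue modulus of $Y\mapsto\frac14\sum_i(u_iYu_i^\dagger+u_i^\dagger Yu_i)$ tends to $\sqrt3/2$ in probability as $d\to\infty$. Hence $\beta$ is bounded below, and $T_*=\Theta(\log d)$ with probability tending to one.

Next we consider the chains of [1, Theorem 2], in which the border between controller and system is shifted site by site. With an ancilla at the first site, recurrences can be avoided, and the sites may also be qubits.

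**Theorem 6.** Let $H=\sum_{j<n}H_{j,j+1}$, where the terms $H_{j,j+1}=\sum_kA_k^{(j)}B_k^{(j+1)}$ are taken from a fixed finite list. Suppose that the $A_k^{(j)}$ are traceless, self-adjoint and linearly independent, and that the $B_k^{(j+1)}$ generate the full algebra of site $j+1$. With site 1 as controller, $\mathcal B$ is the full algebra of the remaining sites, and
$$
T_*\le(Cn)^n ,
$$
where $C$ depends only on the list.

*Proof.* Here $H_0=\sum_{j\ge2}H_{j,j+1}$. For a unitary $u$ on site $m\ge2$,
$$
[H_{m,m+1},u]=[H_0,u]-[H_{m-1,m},u],
$$
where the last term is omitted for $m=2$. Let $\hat A_k$ be dual to the $A_k^{(m)}$ under the normalized trace. Haar integration over site $m$ gives
$$
H_{m,m+1}=\int[H_{m,m+1},u]\,u^\dagger\,du,\qquad 
B_k^{(m+1)}=\int u\hat A_kH_{m,m+1}u^\dagger\,du .
$$
The algebra $\mathcal B$ contains the operators of site 2 and is invariant under $D$. By these three identities and induction, it contains those of every later site.

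Below, $C$ may change from line to line. Let $\|[K,1\otimes Y]\|\le1$, and put $\ell(b)=\|[b,Y]\|$, where $b$ acts by left multiplication. Partial traces over the controller give $\|[D,Y]\|\le1$ and $\ell(B_k^{(2)})\le C$. The Leibniz and Jacobi identities, together with $\|D\|\le Cn$, give
$$
\ell(ab)\le\|a\|\ell(b)+\ell(a)\|b\|,\qquad\ell([H_0,b])\le Cn\,\ell(b)+2\|b\|.
$$
Let $c_m$ be one plus the maximum of $\ell$ over single-site contractions on the sites $2,\dots,m$. Then $c_2\le C$. The three identities give $\ell(B_k^{(m+1)})\le Cn\,c_m$, and therefore $c_{m+1}\le Cn\,c_m$. Hence $c_n\le(Cn)^n$.

Every unitary $u$ is a combination of $d^2$ products of single-site Weyl operators, with coefficients of modulus at most one. So $\ell(u)\le d^2nc_n$, and
$$
|\operatorname{tr}Y(\Omega-\iota)|\le d\max_u\ell(u)\le d^3nc_n .
$$
Since $d\le C^n$, the claim follows from (7) and Theorem 2. $\Box$

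Exponential time is necessary in general, because of the well-known edge modes of dimerized chains. Let $n$ be even and $H=\sum_jJ_j(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)$, with $J_j=1/2$ for odd $j$ and $J_j=1$ for even $j$. Put
$$
a_j=\sigma_j^-\prod_{k>j}\sigma_k^z,\qquad f=\sum_{0\le k<n/2}(-\tfrac12)^ka_{n-2k}.
$$
The commutator telescopes to $[H,f]=\pm2^{-n/2}a_1$. The observable $f+f^\dagger$ acts trivially on site 1 and has eigenvalues $\pm r$ with $r\ge1$. Its expectation changes at rate at most $2^{-n/2}$, so $T_*\ge2^{n/2+1}$. In the worst case, $\log T_*$ thus lies between the orders $n$ and $n\log n$. We do not close this gap.

## 7. Conclusions

An interaction that cannot be switched defines a single time scale for indirect control, and a semidefinite program determines it within a factor of 24. On this scale, all accessible measurements, unitaries and state transfers can be performed without error. Tolerating a small constant error, or asking only for yes/no QND measurements, saves no more than a constant factor.

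The symmetry between measuring and implementing found in [1] therefore extends to durations and to arbitrary free evolutions. It depends on the measurement being non-demolition: with a free evolution, extracting a state can be exponentially faster than preparing one.
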